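\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Factorizations of General Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Derksen and Fei on a general
presentation of a finite-dimensional algebra, which describe its
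subpresentations and its canonical decomposition. Both follow from writing the
presentation as a product $uv$. The space $\E(v,u)$ is the cokernel of the
differential of multiplication, and the product splits as a direct sum when
$\E(u,v)$ vanishes. As multiplication is bilinear, the proof extends to every
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{K} described the indecomposable summands of a general representation
of a quiver by the vanishing of generic extension groups, and Schofield
\cite{S} did the same for its subrepresentations. Derksen and Fei \cite{DF}
carried both results over to any finite-dimensional algebra. They replaced
representations by {\em presentations}, which are maps between projective
modules, and extension groups by certain spaces $\E(f,g)$. Our purpose is to
give a simpler proof of their two theorems \cite[Theorems 3.9 and 4.4]{DF},
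stated below as Theorems \ref{SPT} and \ref{CDT}. The results of that paper on
representation spaces and rigid presentations are neither used nor treated here.

The original proof follows Schofield's method. It first establishes the
smoothness, irreducibility and dimension of Grassmannians of projective
summands. For each theorem it then builds an incidence bundle over these
Grassmannians, computes the tangent spaces to the fibres of a projection, and
counts dimensions. The later accounts that we know, such as \cite{P,AI,BS},
quote the decomposition theorem from \cite{DF}. A parallel theory for components
of module varieties is developed in \cite{CBS,CLS}, and Plamondon \cite{P} uses
\cite{CBS} to show that canonical decompositions exist.

We replace all of these constructions by one map between vector spaces, the
multiplication $(u,v)\mapsto uv$ of presentations
$P_1\xrightarrow{v}T\xrightarrow{u}P_0$. By the product rule, the cokernel of
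its differential is $\E(v,u)$. Having a subpresentation $P_1'\to P_0'$ with
quotient $P_1''\to P_0''$ amounts, generically, to factoring through
$T=P_0'\oplus P_1''$, and this gives the first theorem. If $\E(u,v)=0$, then
row and column operations turn $uv$ into $u\oplus v$ up to identity summands,
and this gives the second. No Grassmannian, bundle or group action is needed.

We have not seen factorizations used for this purpose, but the ingredients are
classical. Testing a generic property by a differential goes back, for quivers,
to Kac; see \cite{K,KR}. The use of generic smoothness is as in \cite{S,DF}.
Lemma \ref{L:Schur} is a form of the Stability Theorem of \cite{IOTW}. Lemma
\ref{L:product}(2) is a matrix version of the Chinese remainder theorem, and is
also the split case of the octahedral axiom. The few results we take from the
literature are textbook facts: the Krull--Schmidt theorem, the theorems on
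constructible images and fibre dimensions, and generic smoothness.

The paper is arranged as follows. Once the notation is fixed, we study the
multiplication map in Section \ref{S:F}. We deduce the theorem on
subpresentations in Section \ref{S:SP}, and the theorem on the canonical
decomposition in Section \ref{S:CD}. This completes the proof in characteristic
$0$, which is the setting of \cite{DF}. In Section \ref{S:char} we replace
generic smoothness by a direct argument valid in every characteristic.

\section*{Notation and Background}

Let $k$ be an algebraically closed field and $A$ a finite-dimensional basic
$k$-algebra. All modules are finite-dimensional. We index the indecomposable
projective modules by a set $Q_0$, and for $\beta\in\mathbb{N}_0^{Q_0}$ we let
$P(\beta)$ be their direct sum with multiplicities $\beta$. A
{\em presentation} is an element $f$ of one of the spaces
\[\PHom_A(\beta_1,\beta_0)=\Hom_A(P(\beta_1),P(\beta_0)),\]
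and its {\em $\delta$-vector} is $\delta(f)=\beta_0-\beta_1$. For
$\delta\in\mathbb{Z}^{Q_0}$, the {\em reduced} space is
$\PHom_A(\delta)=\PHom_A([-\delta]_+,[\delta]_+)$, where $[\delta]_+$ is the
coordinatewise maximum of $\delta$ and $0$. A property holds for a
{\em general} element of a vector space if it holds on a nonempty Zariski open
subset.

Isomorphisms and direct sums of presentations are those of two-term complexes.
The Krull--Schmidt theorem holds for them, since they are modules over the
algebra of triangular $2\times2$ matrices over $A$. We write $f\sim g$ if
$f\oplus 1_T\cong g\oplus 1_{T'}$ for some projective modules $T,T'$. A property
is {\em stable} if it is invariant under $\sim$. In a reduced space the source
and target have no common summand, so no element has a summand $1_T$ with
$T\neq0$.

For $f':P_1'\to P_0'$ and $f'':P_1''\to P_0''$, we put, as in
\cite[Definition 3.3]{DF},
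\[\E(f',f'')=\frac{\Hom_A(P_1',P_0'')}
{\Hom_A(P_0',P_0'')f'+f''\Hom_A(P_1',P_1'')}.\]
This is additive in each argument and vanishes if either argument is an
identity. So its dimension is unchanged when an argument is replaced by a
$\sim$-equivalent one. This dimension is the corank of a matrix depending
linearly on $(f',f'')$, hence it is minimal for a general pair. Its minimum on
$\PHom_A(\delta')\times\PHom_A(\delta'')$ is denoted by $\e(\delta',\delta'')$.

\section{Presentations vs. Factorizations}\label{S:F}

We first check that stable properties of a general presentation depend only on
its $\delta$-vector.

\begin{lemma}\label{L:Schur}
If $t:T\to T$ is invertible, then the presentation
\begin{equation}\label{eq:Schur}
\mat{a}{b}{c}{t}:P_1\oplus T\to P_0\oplus T
\quad\text{is isomorphic to}\quad (a-bt^{-1}c)\oplus 1_T.
\end{equation}
Consequently, a stable property holds for a general element of
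$\PHom_A(\beta_1,\beta_0)$ if and only if it holds for a general element of
$\PHom_A(\beta_0-\beta_1)$. The same is true for pairs of presentations.
\end{lemma}

\begin{proof}
Row and column operations give \eqref{eq:Schur}. Now take
$T=P(\min(\beta_1,\beta_0))$, so that
$\Hom_A(P_1,P_0)=\PHom_A(\beta_0-\beta_1)$. On the dense open set where $t$ is
invertible, we may use $(a-bt^{-1}c,b,c,t)$ as coordinates. The projection
$\sigma$ to the first coordinate is continuous, open and surjective, and
$\sigma(f)\sim f$. The claim follows by taking images and preimages of open
sets. For pairs, use $\sigma\times\sigma$.
\end{proof}

In particular, $\e(\delta',\delta'')$ is the minimum of $\dim\E$ on {\em any}
pair of presentation spaces with $\delta$-vectors $\delta'$ and $\delta''$.

The next lemma is the only place where the characteristic plays a role. In
characteristic $0$ it is a special case of generic smoothness
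\cite[Proposition III.10.6]{Ha}: under any morphism of varieties, the points
where the differential has rank at most $r$ are mapped into a closed set of
dimension at most $r$. A proof in every characteristic is given in Section
\ref{S:char}.

\begin{lemma}\label{L:Sard}
Let $\mu:X\times Y\to W$ be a bilinear map of finite-dimensional vector spaces.
Let $D_m$ be the image of the set of points at which the cokernel of $d\mu$ has
dimension at least $m$. Then $\dim\overline{D_m}\leq\dim W-m$.
\end{lemma}

Fix projective modules $P_1,T,P_0$, and consider the multiplication
\[\mu:\Hom_A(T,P_0)\times\Hom_A(P_1,T)\to\Hom_A(P_1,P_0),\qquad
(u,v)\mapsto uv.\]
The factors are presentations themselves. Their $\delta$-vectors
$\delta'=\delta(v)$ and $\delta''=\delta(u)$ depend only on $P_1,T,P_0$.

\begin{lemma}\label{L:product}\
\begin{enumerate}
\item The cokernel of $d\mu$ at $(u,v)$ is $\E(v,u)$.
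\item If $\E(u,v)=0$, then $uv\sim u\oplus v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential is $(\dot u,\dot v)\mapsto\dot uv+u\dot v$, whose cokernel
is $\E(v,u)$ by definition.

(2) As $\E(u,v)=0$, we can write $1_T=xu+vy$ with $x:P_0\to T$ and $y:T\to P_1$.
Then
\[\mat{1}{0}{x}{1}\mat{0}{u}{v}{-1}\mat{1}{y}{0}{1}=\mat{0}{u}{v}{0}.\]
The right side is isomorphic to $u\oplus v$. The middle factor on the left is
isomorphic to $uv\oplus1_T$ by \eqref{eq:Schur}.
\end{proof}

\begin{proposition}\label{P:factor}\
\begin{enumerate}
\item The closure of $\Img\mu$ has codimension $\e(\delta',\delta'')$.
\item If $\e(\delta',\delta'')=0$ and $\Omega$ is a nonempty open set of pairs
$(u,v)$, then a general $f\in\Hom_A(P_1,P_0)$ equals $uv$ for some
$(u,v)\in\Omega$.
\item For a general $f\in\Hom_A(P_1,P_0)$, every factorization $f=uv$ through
$T$ satisfies $\E(v,u)=0$.
\end{enumerate}
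\end{proposition}

\begin{proof}
Put $e=\e(\delta',\delta'')$ and $Z=\overline{\Img\mu}$. By Lemma
\ref{L:product}(1), the cokernel of $d\mu$ has dimension at least $e$
everywhere, and exactly $e$ at a general point. Lemma \ref{L:Sard} with $m=e$
shows that $Z$ has codimension at least $e$. A general $(u,v)$ maps to a smooth
point of $Z$, where the tangent space of $Z$ contains the image of $d\mu$. So
the codimension is at most $e$, which proves (1). If $e=0$, then $\mu(\Omega)$
is dense and constructible, so it contains a nonempty open set. This is (2).
Finally, (3) is Lemma \ref{L:Sard} with $m=1$.
\end{proof}

\section{Subpresentations}\label{S:SP}

Let $\beta_i=\beta_i'+\beta_i''$ for $i=0,1$. Put $P_i'=P(\beta_i')$,
$P_i''=P(\beta_i'')$ and $P_i=P_i'\oplus P_i''$, and let
$\delta'=\beta_0'-\beta_1'$ and $\delta''=\beta_0''-\beta_1''$. We say that
$f:P_1\to P_0$ has a {\em genuine subpresentation} in
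$\PHom_A(\beta_1',\beta_0')$ if $f(L_1)\subseteq L_0$ for some direct summands
$L_i\cong P_i'$ of $P_i$. Denote the set of these $f$ by $\Sigma$.

\begin{proposition}\label{SPP}
The set $\Sigma$ contains a dense open subset of its closure, and this closure
has codimension $\e(\delta',\delta'')$.
\end{proposition}

\begin{proof}
Take $T=P_0'\oplus P_1''$, so that the factors $v$ and $u$ have $\delta$-vectors
$\delta'$ and $\delta''$. Every $f\in\Sigma$ is isomorphic to a block triangular
matrix
\[\mat{f'}{h}{0}{f''}=\mat{1}{h}{0}{f''}\mat{f'}{0}{0}{1},\]
and so factors through $T$. Conversely, write $uv=u'v'+u''v''$ according to the
two summands of $T$. Let $\Omega$ be the nonempty open set where the block
$P_0'\to P_0'$ of $u'$ and the block $P_1''\to P_1''$ of $v''$ are invertible.
On $\Omega$, the modules $\Ker v''\cong P_1'$ and $\Img u'\cong P_0'$ are direct
summands, and $uv$ maps the first into the second. Thus
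\[\mu(\Omega)\subseteq\Sigma\subseteq\Img\mu.\]
The three sets have the same closure, and the first is constructible. Now apply
Proposition \ref{P:factor}(1).
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{DF}}]\label{SPT}
These three conditions are equivalent.
\begin{enumerate}
\item A general element of $\PHom_A(\beta_1,\beta_0)$ has a genuine
subpresentation in $\PHom_A(\beta_1',\beta_0')$.
\item $\e(\delta',\delta'')=0$.
\item For some $f':P_1'\to P_0'$ and $f'':P_1''\to P_0''$, with $N=\Coker f''$,
the map $\Hom_A(P_0',N)\to\Hom_A(P_1',N)$ induced by $f'$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{SPP} gives $(1)\Leftrightarrow(2)$. By projectivity,
$\Hom_A(P_i',N)$ is the quotient of $\Hom_A(P_i',P_0'')$ by
$f''\Hom_A(P_i',P_1'')$. So the map in (3) has cokernel $\E(f',f'')$, which
gives $(2)\Leftrightarrow(3)$.
\end{proof}

\section{The Canonical Decomposition}\label{S:CD}

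\begin{definition}
A vector $\delta$ is {\em indecomposable} if a general element of
$\PHom_A(\delta)$ is indecomposable. A sum $\delta=\delta_1+\cdots+\delta_s$ is
the {\em canonical decomposition} of $\delta$ if a general
$f\in\PHom_A(\delta)$ satisfies
\begin{equation}\label{eq:dec}
f\cong f_1\oplus\cdots\oplus f_s\quad\text{with each }
f_i\in\PHom_A(\delta_i)\text{ indecomposable}.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 4.4]{DF}}]\label{CDT}
A sum $\delta=\delta_1+\cdots+\delta_s$ is the canonical decomposition if and
only if every $\delta_i$ is indecomposable and $\e(\delta_i,\delta_j)=0$
whenever $i\neq j$.
\end{theorem}

\begin{proof}
$\Rightarrow$. Let $U\subseteq\PHom_A(\delta)$ be a nonempty open set on which
\eqref{eq:dec} holds, and fix $i$. For $f\in U$, put $g=\bigoplus_{j\neq i}f_j$.
Then
\[f\cong f_i\oplus g=(1\oplus g)(f_i\oplus1)\]
gives a factorization $f=uv$ with $v\sim f_i$ and $u\sim g$. It passes through
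the module $T=P([\delta_i]_++\sum_{j\neq i}[-\delta_j]_+)$, which does not
depend on $f$. For general $f$, Proposition \ref{P:factor}(3) gives
$\E(f_i,g)=0$. Hence $\e(\delta_i,\delta_j)=0$ for all $j\neq i$.

Fix one $f\in U$ and identify it with $f_i\oplus g$ by an isomorphism. The
elements $h\in\PHom_A(\delta_i)$ with $h\oplus g\in U$ form an open set
containing $f_i$. For these, $h\oplus g$ has $s$ indecomposable summands while
$g$ has $s-1$, so $h$ is indecomposable. Thus $\delta_i$ is indecomposable.

$\Leftarrow$. We show by induction on $s$ that a general presentation with
$\delta$-vector $\delta$ satisfies \eqref{eq:dec} with $\sim$ in place of
$\cong$. This property is stable, so by Lemma \ref{L:Schur} we may test it in
any presentation space with this $\delta$-vector. For $s=1$ it is the
hypothesis.

For $s>1$, put $\delta'=\delta_1+\cdots+\delta_{s-1}$ and $\delta''=\delta_s$.
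A general tuple $(g_i)\in\prod_i\PHom_A(\delta_i)$ has $\E(g_i,g_j)=0$ for all
$i\neq j$, so $\e(\delta',\delta'')=\e(\delta'',\delta')=0$ by additivity.
Choose $\beta$ large and let $P_1=P(\beta)$, $T=P(\beta+\delta')$ and
$P_0=P(\beta+\delta)$. By induction and Lemma \ref{L:Schur}, there is a
nonempty open set $\Omega$ of pairs $(u,v)$ such that
\[v\sim f_1\oplus\cdots\oplus f_{s-1},\qquad u\sim f_s,\qquad \E(u,v)=0,\]
with each $f_i\in\PHom_A(\delta_i)$ indecomposable. By Proposition
\ref{P:factor}(2), a general $f:P_1\to P_0$ equals $uv$ for such a pair. By
Lemma \ref{L:product}(2), $f\sim u\oplus v\sim f_1\oplus\cdots\oplus f_s$. This
completes the induction.

Finally, take $f$ general in the reduced space $\PHom_A(\delta)$. Neither $f$
nor any $f_i$ has a nonzero identity summand, so the Krull--Schmidt theorem
turns $\sim$ into $\cong$.
\end{proof}

\begin{remark}
For completeness, we note why every $\delta\neq0$ has a canonical decomposition.
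Take $s$ maximal such that the presentations isomorphic to a sum of $s$ nonzero
ones are dense in $\PHom_A(\delta)$. The summands lie in reduced spaces. There
are finitely many possible lists of their $\delta$-vectors, and each list
accounts for a constructible set, so one list accounts for a general $f$. By
maximality, the $s$ summands of a general $f$ are indecomposable. The list is
unique up to order by the Krull--Schmidt theorem.
\end{remark}

\section{Arbitrary Characteristic}\label{S:char}

Generic smoothness fails in positive characteristic, but it survives for
bilinear maps. The following argument adapts the dimension count for conormal
varieties in projective duality \cite{Kl}, and uses the usual description of
the tangent space to a determinantal variety.

\begin{proof}[Proof of Lemma \ref{L:Sard}]
Let $n=\dim W$. For $\lambda\in W^*$, let $X_\lambda$ and $Y_\lambda$ be the
left and right kernels of the bilinear form $\lambda\mu$. We estimate in two
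ways the dimension of the constructible set
\[\Gamma=\{(\lambda,\mu(x,y))\mid \lambda\in W^*,\ x\in X_\lambda,\
y\in Y_\lambda\}\subseteq W^*\times W.\]

The image of $d\mu$ at $(x,y)$ is $\mu(X,y)+\mu(x,Y)$, and $\lambda$ kills it
exactly when $x\in X_\lambda$ and $y\in Y_\lambda$. So the fibres of $\Gamma$
over the constructible set $D_m$ have dimension at least $m$. Hence
$\dim\Gamma\geq\dim D_m+m$.

Next let $S$ be an irreducible component of one of the locally closed sets
$\{\lambda\mid\operatorname{rank}\lambda\mu=r\}$. Fix $\lambda\in S$, and choose
bases of $X$ and $Y$ in which $\lambda\mu$ has matrix
$\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. For $i,j>r$, the
minor with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ vanishes on $S$, and its
differential at $\lambda$ sends $\nu\in W^*$ to the $(i,j)$ entry of $\nu\mu$.
So every tangent vector $\nu$ to $S$ at $\lambda$ kills
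$\mu(X_\lambda,Y_\lambda)$. These vectors form a space of dimension at least
$\dim S$, so the fibre of $\Gamma$ over $\lambda$ has dimension at most
$n-\dim S$. Finitely many such $S$ cover $W^*$. Therefore $\dim\Gamma\leq n$,
and $\dim D_m\leq n-m$.
\end{proof}

Thus Proposition \ref{SPP} and Theorems \ref{SPT} and \ref{CDT} hold over every
algebraically closed field. Theorem \ref{CDT} is already used in this generality
in \cite{AI,BS}. For quiver representations, Schofield's criterion was extended
to positive characteristic by Crawley-Boevey \cite{CB}.

\end{document}
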